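# Two component integrable systems modelling counter-propagating shallow water waves on a shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of three integrable systems (two component Camassa–Holm, Zakharov–Ito and Kaup–Boussinesq) describe long waves travelling in both directions over an arbitrary smooth shear flow. At the Boussinesq order, such waves obey two coupled KdV equations with uniquely determined coefficients. Unless the vorticity vanishes identically, none of the three systems can be matched to these equations by a local change of unknowns and a linear change of coordinates. After a reciprocal transformation, the Camassa–Holm and Kaup–Boussinesq systems match them for every shear, and the Zakharov–Ito system for none.

For constant vorticity we also prove convergence. For arbitrary data in a Sobolev space of high order and any $T>0$, the Camassa–Holm system approximates a solution of the Euler equations with error $O(\varepsilon^2(1+t))$ for $0\le t\le T/\varepsilon$, where $\varepsilon$ is the amplitude parameter.

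## 1. Introduction

A scalar equation such as KdV follows waves moving in one direction. A two component system has two characteristic speeds, so it can in principle also describe general initial data and head-on collisions. For irrotational flow this is achieved by two integrable models: the Kaup–Boussinesq (KB) system [1] and the two component Camassa–Holm (CH2) system [2, 3].

Ivanov [4] derived CH2 and the Zakharov–Ito (ZI) system for constant vorticity, and obtained an integrable KB system only for zero vorticity. That derivation is formal and assumes that only one of the two waves is present. The later generalizations [5, 6] make the same assumption. Non-constant vorticity has been treated formally by KdV, Camassa–Holm and Boussinesq equations [7–10]. Rigorous long wave approximations are known for irrotational flow [11], for shear that vanishes with the small parameters [12], and for constant vorticity in infinite depth [13]. We know of no error estimate for an integrable two component model on a shear of order one.

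Here we remove the one-way assumption, allow any smooth shear, and prove an error estimate in the constant vorticity setting of [4]. The main device is a stretching of the horizontal coordinate, defined by the conservation laws of the model. It is related to the strained coordinates used for soliton collisions [14, 15] and to the nonlocal term in Kodama's transformation [16]. Theorems 1–3 settle the consistency of the three systems with the Euler equations, and Theorem 4 is the error estimate.

## 2. Governing equations

We use the dimensionless variables of [4], with the horizontal length scale chosen so that the shallowness parameter is $\delta=\sqrt\varepsilon$. The fluid occupies $0<z<1+\varepsilon\eta$, its velocity is $(U(z)+\varepsilon u,\ \varepsilon\delta w)$, and the pressure is $1-z+\varepsilon p$. The shear $U$ is any function smooth near $[0,1]$. The Euler equations are

$$
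\begin{aligned}
&u_t+Uu_x+U'w+\varepsilon(uu_x+wu_z)=-p_x,\\
&\varepsilon\big(w_t+Uw_x+\varepsilon(uw_x+ww_z)\big)=-p_z,\qquad u_x+w_z=0,\\
&w=\eta_t+(U+\varepsilon u)\eta_x,\quad p=\eta\quad\text{on } z=1+\varepsilon\eta,\qquad w=0\quad\text{on } z=0.
\end{aligned}\tag{1}
$$

A quantity is $O(\varepsilon^n)$ if, after division by $\varepsilon^n$, it is bounded uniformly for small $\varepsilon$, together with as many derivatives as the argument uses. This number is always finite. In Sections 3–7 the bounds may be taken in $L^\infty$ or in $L^\infty_tL^2_x$. In Section 8 we use the latter.

Long waves travel at speeds satisfying the Burns condition $\int_0^1(c-U)^{-2}dz=1$ [17]. On each side of the range of $U$ the integral is monotone and tends to zero at infinity. Since $U$ is Lipschitz, it diverges at the edge of the range. So there is exactly one root $c_+>\max U$ and one root $c_-<\min U$.

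Throughout, $i\in\{+,-\}$ and $j$ is the opposite sign. We put $\Delta_i=c_i-c_j$, $\Delta=\Delta_+$, and

$$
f_i=\frac1{c_i-U},\qquad F_i(z)=\int_0^zf_i^2,\qquad G_i(z)=\int_z^1\frac{F_i}{f_i^2},\qquad I_i=\int_0^1f_i^3 .
$$

Then $F_i(1)=1$ and $I_+>0>I_-$.

## 3. Counter-propagating waves in the presence of shear

We first construct an approximate solution of (1) from any pair $r_\pm=O(1)$ satisfying

$$
r_{it}+(c_i+\varepsilon a_ir_i+\varepsilon b_ir_j)r_{ix}+\varepsilon d_ir_{ixxx}=O(\varepsilon^2),\tag{2}
$$

where

$$
a_i=\frac{3}{2I_i}\int_0^1f_i^4,\qquad b_i=-\frac1{\Delta_i},\qquad d_i=\frac1{2I_i}\int_0^1\frac{F_i^2}{f_i^2}.\tag{3}
$$

The numbers $a_i,d_i$ are the KdV coefficients of Freeman and Johnson [7]. The coefficient $b_i$ and the mixed terms below are those suggested by the Gibbons–Tsarev reductions of the dispersionless Benney equations [18].

Following Zakharov [19], we foliate the fluid by material curves $z=Z(x,\sigma,t)$, $0\le\sigma\le1$, running from the bottom to the surface. Let $\mathcal U$ be the total horizontal velocity, and put $H=Z_\sigma$, $D=\partial_t+\mathcal U\partial_x$ and $\varepsilon w=DZ$. The kinematic conditions then hold exactly. The rest of (1) holds up to $O(\varepsilon^2)$ if $p=\eta$ at $\sigma=1$ and

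$$
\begin{gathered}
D\mathcal U+\varepsilon\Big(p_x-\frac{Z_xp_\sigma}{H}\Big)=O(\varepsilon^3),\qquad H_t+(\mathcal UH)_x=O(\varepsilon^3),\\
HD^2Z+p_\sigma=O(\varepsilon^2).
\end{gathered}\tag{4}
$$

We take $Z=\int_0^\sigma H$ and

$$
\begin{aligned}
\eta&=r_++r_-+2\varepsilon\Delta^{-2}r_+r_-,\qquad p=\eta+\varepsilon\sum G_ir_{ixx},\\
\mathcal U&=U+\varepsilon\sum f_ir_i+\varepsilon^2\Big[\sum\big(\tfrac12u_ir_i^2+\tilde u_ir_{ixx}\big)+u_*r_+r_-\Big],\\
H&=1+\varepsilon\sum f_i^2r_i+\varepsilon^2\Big[\sum\big(\tfrac12h_ir_i^2+\tilde h_ir_{ixx}\big)+h_*r_+r_-\Big].
\end{aligned}\tag{5}
$$

All coefficients are evaluated at $\sigma$, and

$$
\begin{aligned}
u_i&=f_i^3-a_if_i^2,&\tilde u_i&=f_iG_i-d_if_i^2,&u_*&=(f_++f_-)/\Delta^2,\\
h_i&=3f_i^4-2a_if_i^3,&\tilde h_i&=f_i^2G_i-2d_if_i^3,&h_*&=(f_+^2+f_-^2)/\Delta^2 .
\end{aligned}
$$

Integration by parts gives $\int_0^1 f_i^2G_i=\int_0^1 F_i^2/f_i^2$. Hence $h_i$ and $\tilde h_i$ have zero mean by (3), while $h_*$ has mean $2/\Delta^2$. So $Z=1+\varepsilon\eta$ at $\sigma=1$, as required.

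The last equation in (4) holds because $D^2Z=\varepsilon\sum F_if_i^{-2}r_{ixx}+O(\varepsilon^2)$. In the first two, the terms of order $\varepsilon$ cancel. The terms of order $\varepsilon^2$ have the following coefficients.

| term | momentum equation | mass equation |
|---|---|---|
| $r_ir_{ix}$ | $-a_if_i-u_i/f_i+f_i^2$ | $-a_if_i^2-h_i/f_i+u_i+2f_i^3$ |
| $r_{ixxx}$ | $-d_if_i-\tilde u_i/f_i+G_i$ | $-d_if_i^2-\tilde h_i/f_i+\tilde u_i$ |
| $r_jr_{ix}$ | $-b_if_i-u_*/f_i+f_if_j+2/\Delta^2$ | $-b_if_i^2-h_*/f_i+u_*+f_if_j(f_i+f_j)$ |

The first two rows vanish on substitution. The third vanishes by the identity $f_j-f_i=\Delta_if_if_j$. This proves (4).

Next we show that the coefficients (3) are forced. Inverting $z=Z$ by Taylor's formula, we can write our solution, up to $O(\varepsilon^2)$, as $u=\psi_z$, $w=-\psi_x$ with

$$
\psi=\sum\varphi_ir_i+\varepsilon\psi_1,\qquad p=\sum r_i+\varepsilon p_1,\qquad \eta=\sum r_i+\varepsilon\eta_1,\qquad \varphi_i=F_i/f_i.\tag{6}
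$$

Here $\psi_1,p_1,\eta_1$ are polynomials in $r_\pm$ and their $x$-derivatives. The coefficients of $\psi_1,p_1$ are smooth in $z$, and $\psi_1=0$ at $z=0$. We call any expression of this form a *local expansion*.

Suppose that a second local expansion satisfies (1) identically to this order by virtue of (2), possibly with other constants $a_i,b_i,d_i$. Subtract the two sets of equations at order $\varepsilon$. The terms $r_ir_{ix}$, $r_jr_{ix}$ and $r_{ixxx}$ arise only from the monomials $\frac12r_i^2$, $r_+r_-$ and $r_{ixx}$, respectively.

For any one of these, let $\chi(z)$ and $\pi$ be the differences of its coefficients in $\psi_1$ and $\eta_1$. Let $\gamma$ be the difference of the corresponding constants in (2). The vertical momentum equation and the condition $p=\eta$ show that the difference in $p_1$ is also $\pi$. Therefore

$$
(U-c_i)\chi'-U'\chi+\pi=\gamma\varphi_i',\qquad\chi(0)=0,\qquad (U(1)-c_i)\pi+\chi(1)=\gamma .
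$$

The differential equation reads $(f_i\chi)'=f_i^2(\pi-\gamma\varphi_i')$. We integrate it, using the boundary conditions and $f_i^2\varphi_i'=f_i^3-f_i'F_i$, and get

$$
0=\gamma\Big(f_i(1)+\int_0^1f_i^2\varphi_i'\Big)=2\gamma I_i .
$$

Thus $\gamma=0$.

Finally, since $\int_0^1 f_i^2=1$, Hölder's inequality gives $\int_0^1 f_i^4\ge I_i^2$ and $|I_i|\ge1$. Hence $|a_i|\ge3/2$. Jensen's inequality gives
$$\Delta=\int_0^1\big(|f_+|^{-1}+|f_-|^{-1}\big)\ge2,$$
with equality only for constant $U$. We have proved the following.

**Proposition.** *A local expansion solving (1) up to $O(\varepsilon^2)$ by virtue of (2) exists if and only if the coefficients are given by (3). These coefficients satisfy*

$$
d_+>0>d_-,\qquad a_i\Delta_i\ge3,\tag{7}
$$

*and $a_i\Delta_i=3$ if and only if $U$ is constant.*

## 4. Transformations of two component systems

In characteristic variables, each system that we consider has the form

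$$
q_{it}+c_iq_{ix}+\varepsilon\big[(a_iq_i+b_iq_j)q_{ix}+d_iq_{ixxx}+(b_i'q_i+a_i'q_j)q_{jx}+d_i'q_{jxxx}\big]=O(\varepsilon^2),\tag{8}
$$

with its own constants and with $c_+\ne c_-$. We use three operations.

**(i) Local change of unknowns.** Put

$$
r_i=q_i+\varepsilon\mathcal P_i(q),\qquad \mathcal P_i(q)=\Delta_i^{-1}\big(b_i'q_iq_j+\tfrac12a_i'q_j^2+d_i'q_{jxx}\big).
$$

Up to $O(\varepsilon)$, the operator $\partial_t+c_i\partial_x$ annihilates $q_i$ and acts on $q_j$ as $\Delta_i\partial_x$. So the primed terms cancel, and $r$ satisfies the normal form (2). Multiples of $q_i^2$ and $q_{ixx}$ may be added to $\mathcal P_i$ without effect. Multiplying $r_i$ by $\mu_i\ne0$ replaces $a_i,b_i$ by $a_i/\mu_i,\ b_i/\mu_j$.

**(ii) Linear change of coordinates.** Let (2) hold in coordinates $(y,\tau)$ with speeds $\lambda_\pm$. The linear maps that turn these speeds into $c_\pm$ are given by
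$$y-\lambda_i\tau=\chi_i(x-c_it),\qquad \chi_\pm\ne0.$$
With $\gamma=\Delta/(\lambda_+-\lambda_-)$, we have $\partial_t+c_i\partial_x=\gamma\chi_j(\partial_\tau+\lambda_i\partial_y)$ and $r_{ix}=\chi_ir_{iy}+O(\varepsilon)$. Hence

$$
(a_i,b_i,d_i)\mapsto\gamma\frac{\chi_j}{\chi_i}\Big(a_i,\ b_i,\ \frac{d_i}{\chi_i^2}\Big).
$$

**(iii) Reciprocal transformation.** Let (2) hold in coordinates $(y,t)$. Suppose that two exact conservation laws provide potentials with $\Phi_{iy}=r_i+O(\varepsilon)$ and $\Phi_{it}=-c_ir_i+O(\varepsilon)$. Put
$$x=y+\varepsilon(\kappa_+\Phi_++\kappa_-\Phi_-).$$
Then $x_y=1+O(\varepsilon)$, whether or not the potentials are bounded, and

$$
\partial_t|_y+c_i\partial_y=\partial_t|_x+\big(c_i+\varepsilon\kappa_j\Delta_ir_j+O(\varepsilon^2)\big)\partial_x .
$$

So $b_i\mapsto b_i+\kappa_j\Delta_i$, and the other coefficients are unchanged.

We call a system a *local two-way model*, in given coordinates, if its speeds are the Burns speeds and a local expansion in non-zero multiples of $q_\pm$ solves (1) up to $O(\varepsilon^2)$. By the Proposition, this happens exactly when (i) brings its coefficients to the values (3).

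## 5. Two component Camassa–Holm system

We write CH2 as

$$
\begin{aligned}
&m_t-\mathcal Av_y+R^2(1+\varepsilon n)n_y+\varepsilon(2mv_y+vm_y)=0,\qquad m=v-\varepsilon Bv_{yy},\\
&n_t+(v+\varepsilon nv)_y=0,
\end{aligned}\tag{9}
$$

with $R,B>0$. In terms of $\rho=R(1+\varepsilon n)$, $u_0=\varepsilon v$ and the coordinates $(y,t)/\sqrt{\varepsilon B}$, this is exactly the integrable system of [4]. The first equation is equivalent to $v_t+\mathcal F_y=0$, where

$$
\mathcal F=\tfrac12\varepsilon v^2+(1-\varepsilon B\partial_y^2)^{-1}\big(R^2n-\mathcal Av+\tfrac12\varepsilon R^2n^2+\varepsilon v^2+\tfrac12\varepsilon^2Bv_y^2\big).
$$

The inverse operator here has norm at most one on $L^2$ and on $L^\infty$.

The speeds $\lambda_+>0>\lambda_-$ are the roots of $\lambda^2+\mathcal A\lambda-R^2=0$. We normalize the time scale so that $\lambda_+-\lambda_-=\Delta$. Put $q_i=(v-\lambda_jn)/\Delta_i$, so that $n=\sum q_i$ and $v=\sum\lambda_iq_i$. Then $q_{it}+\mathcal J_{iy}=0$ exactly, where

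$$
\begin{aligned}
\mathcal J_i&=\Delta_i^{-1}\big(\mathcal F-\lambda_j(v+\varepsilon nv)\big)\\
&=\lambda_iq_i+\varepsilon\Big(\tfrac32\lambda_iq_i^2+\lambda_jq_iq_j-\tfrac12\lambda_jq_j^2+\frac B{\Delta_i}(\lambda_i^2q_i+\lambda_j^2q_j)_{yy}\Big)+O(\varepsilon^2).
\end{aligned}
$$

The normal form of CH2 therefore has the coefficients

$$
\big(3\lambda_i,\ \lambda_j,\ B\lambda_i^2/\Delta_i\big)\tag{10}
$$

in place of $(a_i,b_i,d_i)$.

From now on $a_i,b_i,d_i$ denote the values (3). Because $d_+>0>d_-$, both dispersion coefficients are matched by

$$
\lambda_\pm=\pm\frac{\Delta\sqrt{|d_\pm|}}{\sqrt{d_+}+\sqrt{|d_-|}},\quad B=\frac{(\sqrt{d_+}+\sqrt{|d_-|})^2}{\Delta},\quad\mathcal A=-\lambda_+-\lambda_-,\quad R^2=-\lambda_+\lambda_- .\tag{11}
$$

A Galilean change with velocity $c_0=c_+-\lambda_+=c_--\lambda_-$ matches both speeds. The factors $\mu_i=3\lambda_i/a_i$ match both $a_i$, and leave the coupling coefficient $a_j/3$. Operation (iii) turns this into $-1/\Delta_i$ if

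$$
\kappa_i=\frac{a_i\Delta_i-3}{3\Delta^2}.
$$

The complete transformation is

$$
\begin{aligned}
&r_i=\mu_i\big(q_i+\varepsilon\mathcal P_i(q)\big),\qquad \mathcal P_i(q)=\frac{\lambda_j}{\Delta_i}\big(q_iq_j-\tfrac12q_j^2\big)+\frac{B\lambda_j^2}{\Delta^2}q_{jyy},\\
&x=X(y,t),\qquad X_y=1+\varepsilon\sum\kappa_i\mu_iq_i,\qquad X_t=c_0-\varepsilon\sum\kappa_i\mu_i\mathcal J_i,
\end{aligned}\tag{12}
$$

with $X(0,0)=0$. Together with the Proposition, this proves our first result.

**Theorem 1.** *Let $U$ be any smooth shear, and choose the parameters (11). Then (12) and (5) map every $O(1)$ family of solutions of CH2 to fields that satisfy the Euler equations (1) up to $O(\varepsilon^2)$. No relation between $n$ and $v$ is required.*

For $U=Az$ we have $c_i^2-Ac_i=1$, $\Delta^2=4+A^2$, $I_i=\Delta_i/2$, $\int_0^1 f_i^4=1+A^2/3$ and $F_i/f_i=z/c_i$. It follows that $\lambda_i=c_i-A=1/c_i$ and

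$$
\begin{gathered}
a_i=\frac{3+A^2}{\Delta_i},\qquad d_i=\frac{\lambda_i^2}{3\Delta_i},\qquad \mu_i=\frac{3(1+\lambda_i^2)}{3+A^2},\qquad\kappa_\pm=\frac{A^2}{3(4+A^2)},\\
\mathcal A=c_0=A,\qquad R=1,\qquad B=\tfrac13 .
\end{gathered}\tag{13}
$$

The equations are thus those of [4], but their relation to the flow is different:

$$
\eta=\frac{3(2n-Av)}{3+A^2}+O(\varepsilon),\qquad X_y=1+\varepsilon\frac{A^2(2n-Av)}{(3+A^2)(4+A^2)} .
$$

In [4] the elevation is proportional to $n$ at leading order, with the factor $\mu_i$ of the selected wave of speed $c$. The nonlinear coefficient of the other wave is then $c^2$ times its true value.

## 6. Zakharov–Ito system

In the same scaling the ZI system is

$$
v_t-\mathcal Av_y+R^2(1+\varepsilon n)n_y+3\varepsilon vv_y+\varepsilon Bv_{yyy}=0,\qquad n_t+(v+\varepsilon nv)_y=0,
$$

with $R>0$ and $B\ne0$. To the order retained, it differs from (9) only in the dispersive term. Its normal form has the coefficients $(3\lambda_i,\ \lambda_j,\ B\lambda_i/\Delta_i)$.

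Since $\lambda_i/\Delta_i>0$ for both waves, the two dispersion coefficients have the same sign. Operations (i)–(iii) preserve the sign of their product, while for water waves this product is negative by (7).

**Theorem 2.** *For every shear, including $U=0$, and every choice of parameters, the ZI system fails to be a local two-way model in any coordinates obtained by (ii) and (iii).*

## 7. Kaup–Boussinesq system

The integrable KB system is

$$
v_\tau+R^2n_y+\varepsilon vv_y=0,\qquad n_\tau+(v+\varepsilon nv)_y+\varepsilon Bv_{yyy}=0.\tag{14}
$$

Its speeds are $\lambda_\pm=\pm R$. In the variables $q_i=(v+\lambda_in)/(2\lambda_i)$, its normal form has the coefficients $(\frac32\lambda_i,\ \frac12\lambda_j,\ \frac12B\lambda_i)$.

The two waves have equally strong dispersion, which is generally false on a shear. Operation (ii) corrects this. We take

$$
R=\frac\Delta2,\qquad B=\frac{4\sqrt{|d_+d_-|}}{\Delta},\qquad\chi_i=\Big|\frac{d_j}{d_i}\Big|^{1/8},\qquad\mu_i=\frac{3\lambda_i\chi_j}{2a_i\chi_i}.
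$$

Then $c_i,a_i,d_i$ are matched, and the coupling coefficient is $|d_i/d_j|^{1/2}a_j/3$.

Each $q_i$ is a conserved density. Its potential $\Psi_i$ satisfies
$$d\Psi_i=q_i\,(dy-\lambda_id\tau)+O(\varepsilon)=\chi_iq_i\,(dx-c_idt)+O(\varepsilon).$$
So (iii) applies with $\Phi_i=\mu_i\Psi_i/\chi_i$, and the coupling is matched by

$$
\kappa_i=\frac{|d_j/d_i|^{1/2}a_i\Delta_i-3}{3\Delta^2}.
$$

The opposite sign of $B$, which appears in [4], is covered by changing the sign of $\chi_-$.

To see that the reciprocal step is needed, note that (i) and (ii) preserve the ratio $b_+b_-/(a_+a_-)$. For each of the three integrable systems this ratio is $1/9$. For water waves it is $1/(a_+\Delta_+\,a_-\Delta_-)$, which by (7) is smaller than $1/9$ unless $U$ is constant.

**Theorem 3.** *(a) For every smooth shear, the transformations above and (5) map every $O(1)$ family of solutions of (14) on a convex region to fields satisfying (1) up to $O(\varepsilon^2)$.*

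*(b) If $U$ is not constant, none of CH2, ZI and KB is a local two-way model, for any parameters and after any linear change of coordinates.*

## 8. Error estimate in the constant vorticity case

Let $U=Az$, and write the horizontal velocity at the surface as $A+\varepsilon u_s$. At $\sigma=1$, formulae (5) and (13) give

$$
\eta=\sum r_i+\frac{2\varepsilon}{\Delta^2}r_+r_-,\qquad u_s=\sum\frac{r_i}{\lambda_i}+\frac{\varepsilon A}{\Delta^2}r_+r_--\varepsilon\sum\frac{\frac12r_i^2+\frac13r_{ixx}}{\Delta_i}.\tag{15}
$$

With $\tilde q_i=(u_s+\lambda_i\eta)/\Delta_i$, the inverse of (15) up to $O(\varepsilon^2)$ is

$$
r_i=\tilde q_i+\frac{\varepsilon}{\Delta^2}\Big(\tfrac12(\tilde q_i^2-\tilde q_j^2)-\tilde q_i\tilde q_j+\tfrac13(\tilde q_i-\tilde q_j)_{xx}\Big).\tag{16}
$$

Given initial values of $\eta$ and $u_s$, we define $r^0(x)$ by (16) and choose the CH2 data as follows:

$$
\begin{gathered}
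q^0_i=\frac{r_i^0}{\mu_i}-\varepsilon\mathcal P_i\Big(\frac{r^0_+}{\mu_+},\frac{r^0_-}{\mu_-}\Big),\qquad X_0'=1+\varepsilon\sum\kappa_i\mu_iq_i^0(X_0),\quad X_0(0)=0,\\
q(y,0)=q^0(X_0(y)).
\end{gathered}\tag{17}
$$

Here $\mathcal P_i$ is taken from (12), with derivatives in $x$. Let $\eta^{\rm CH},u_s^{\rm CH}$ be obtained from the resulting solution of (9) by (12) and (15).

**Theorem 4.** *For each integer $s\ge2$ there is an $N$ with the following property. Given $A\in\mathbb R$ and $M,T>0$, there are $\varepsilon_0,C>0$ such that, if $0<\varepsilon\le\varepsilon_0$ and the initial values of $\eta,u_s$ have $H^N(\mathbb R)$ norm at most $M$, then:*

- *the Euler equations (1) have a classical solution of constant vorticity $A$ with these data on $[0,T/\varepsilon]$;*
- *the solution of (9), (13), (17) exists on the same interval;*
- *for $0\le t\le T/\varepsilon$,*

$$
\|\eta-\eta^{\rm CH}\|_{H^s}+\|u_s-u_s^{\rm CH}\|_{H^s}\le C\varepsilon^2(1+t).
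$$

The rest of this section is the proof.

**Stability and continuation.** In this step the coefficients of (2) and (8) are arbitrary. The difference $e=r-r'$ of two $O(1)$ solutions of (2) satisfies

$$
e_{it}+(c_i+\varepsilon a_ir_i+\varepsilon b_ir_j)e_{ix}+\varepsilon d_ie_{ixxx}=-\varepsilon(a_ie_i+b_ie_j)r'_{ix}+O(\varepsilon^2).
$$

The $H^s$ energy estimate gives $\frac d{dt}\|e\|_{H^s}\le C\varepsilon\|e\|_{H^s}+C\varepsilon^2$. Hence

$$
\|e(t)\|_{H^s}\le C\big(\|e(0)\|_{H^s}+\varepsilon^2t\big),\qquad t\le T/\varepsilon.\tag{18}
$$

Now let $q=O(1)$ satisfy (8), with $d_\pm\ne0$, on $[0,t_*]\subset[0,T/\varepsilon]$. Let $r$ be its normal form. Applying (iii) with $\kappa_j=b_i/\Delta_i$ to two uncoupled KdV equations gives a second solution $r'$ of (2). The ordinary differential equation in (17), used with $r(0)$ in place of $\mu q^0$, gives KdV data for which $r'(0)=r(0)$.

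The conservation laws of KdV bound each integer Sobolev norm for all time in terms of its initial value [20]. So (18) yields

$$
\|q(t)\|_{H^s}\le M_0+O(\varepsilon),\tag{19}
$$

where $M_0$ depends only on $s$, the coefficients and $\|q(0)\|_{H^s}$.

This gives a continuation argument. Suppose that an evolution equation has norms $\mathcal N_k$ with $\|q\|_{H^k}\lesssim\mathcal N_k\lesssim\|q\|_{H^{k+1}}$, and that for a fixed large $k$:

- **(A)** for each $M_1$ and small $\varepsilon$, the solution continues and obeys $\mathcal N_k(t)\le Ce^{C\varepsilon t}\mathcal N_k(0)$ as long as $\mathcal N_6\le M_1$;
- **(B)** while $\mathcal N_k$ is bounded, the solution satisfies a system (8) with $d_\pm\neq0$.

Choose $M_1$ much larger than the constant $M_0$ of (19) for $s=7$. For small $\varepsilon$, (19) improves $\mathcal N_6\le M_1$ to $\mathcal N_6\le M_1/2$. Hence the solution exists on $[0,T/\varepsilon]$, with $\mathcal N_k$ uniformly bounded.

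**Bounds for CH2.** System (9) is locally well posed for $(v,n)\in H^{k+1}\times H^k$, $k\ge1$ [21]. Put
$$\mathcal N_k^2=R^2\|n\|_{H^k}^2+\|v\|_{H^k}^2+\varepsilon B\|v_y\|_{H^k}^2 .$$
In its time derivative the linear terms cancel. The highest order parts of $\varepsilon nv_y$ and $\varepsilon R^2nn_y$ cancel after an integration by parts. Also
$$2mv_y+vm_y=3vv_y-\varepsilon B\big(vv_{yy}+\tfrac12v_y^2\big)_y.$$
The usual commutator estimate now gives $\frac d{dt}\mathcal N_k^2\le C\varepsilon\mathcal N_3\mathcal N_k^2$. This is (A), and (B) was shown in Section 5. So the CH2 solution is $O(1)$ on $[0,T/\varepsilon]$.

**The Euler equations in conformal variables.** We use conformal variables as in [22, 23, 13], and the tangent angle as in [24]. What has to be shown is that the estimates are uniform in $\delta$.

We work in the frame moving with speed $A$. Let $K$ and $\mathcal T=K^{-1}\partial_\alpha$ be the Fourier multipliers with symbols $\delta\xi\coth\delta\xi$ and $\mathrm i\delta^{-1}\tanh\delta\xi$. For real $f$, the function $f^\sharp=f+\mathrm i\delta\mathcal Tf$ is the upper boundary value of a function holomorphic in a strip of height $\delta$ and real on its bottom. Such boundary values form an algebra.

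We parametrize the surface by
$$\zeta=x+\mathrm i\delta(1+\varepsilon Y),\qquad x_\alpha=1+\varepsilon KY,\qquad J=|\zeta_\alpha|^2 .$$
Then $\zeta_\alpha=1+\varepsilon(KY)^\sharp$ is close to $1$, so $\zeta$ extends to a conformal map onto the fluid domain.

Constant vorticity and incompressibility say that $u-\mathrm i\delta w$ is holomorphic in $x+\mathrm i\delta z$. By the bottom condition its surface value is $W=V^\sharp$ for a real $V$. The total surface velocity is $\mathbf v=\varepsilon(AY+\overline W)$.

The kinematic condition is $D\zeta=\mathbf v$, where now $D=\partial_t+\beta\partial_\alpha$. The real function $\beta$ must make $\mathbf v/\zeta_\alpha-\beta$ belong to the algebra. We take

$$
\beta=\varepsilon(AY+2V)+\varepsilon^2(E_1-\mathcal T^{-1}E_2),\qquad E_1+\mathrm i\delta E_2=-\frac{(AY+\overline W)(KY)^\sharp}{\zeta_\alpha},
$$

with $E_1,E_2$ real and $\mathcal T^{-1}E_2=\int_0^\alpha E_2+(K-1)\partial_\alpha^{-1}E_2$. The last multiplier is bounded by $\delta$. Since $E_2$ is at least quadratic, it is integrable, and $\beta$ is bounded.

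For constant vorticity the acceleration is curl free, so the momentum equations define a pressure. It is constant on the surface exactly when

$$
D\mathbf v=\frac{\mathrm i}{\delta}\Big(\frac{\Gamma}{\overline{\zeta_\alpha}}-1\Big)\tag{20}
$$

for some real $\Gamma$. Equivalently,
$$\varepsilon\zeta_\alpha(W_t+\beta W_\alpha-A\mathcal TV)=-\mathrm i\delta^{-1}(\Gamma-\zeta_\alpha).$$
Both $\zeta_\alpha W_t$ and $\zeta_\alpha W_\alpha$ belong to the algebra. Put $Q=\operatorname{Re}(\zeta_\alpha W_\alpha)$ and $P=Y_\alpha+\beta Q-Ax_\alpha\mathcal TV$. The real part of the last equation gives $\zeta_\alpha W_t=-P^\sharp$. The water wave problem therefore becomes

$$
Y_t=-\mathcal TV-\beta Y_\alpha,\qquad V_t=-\operatorname{Re}(P^\sharp/\zeta_\alpha).\tag{21}
$$

The imaginary part gives

$$
\Gamma=x_\alpha+\varepsilon^2\big(\mathcal TY_\alpha+[\mathcal T,\beta]Q-A\mathcal T(x_\alpha\mathcal TV)+\varepsilon AY_\alpha\mathcal TV\big).\tag{22}
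$$

Define real functions $\vartheta,S,\Omega,g$ by
$$\arg\zeta_\alpha=\varepsilon\delta\vartheta,\qquad \mathbf v_\alpha/\zeta_\alpha=\varepsilon(S+\mathrm i\delta\Omega),\qquad g=\Gamma/J.$$
We have $D\log\zeta_\alpha=\mathbf v_\alpha/\zeta_\alpha-\beta_\alpha$ and $D(\mathbf v_\alpha/\zeta_\alpha)=(D\mathbf v)_\alpha/\zeta_\alpha-(\mathbf v_\alpha/\zeta_\alpha)^2$. Taking the imaginary part of the first identity and the real part of the second, and using (20), we obtain

$$
D\vartheta=\Omega,\qquad DS+g\vartheta_\alpha=\varepsilon(\delta^2\Omega^2-S^2).\tag{23}
$$

The definition of $\mathbf v$ gives

$$
JS=Q+Ax_\alpha Y_\alpha,\qquad J\Omega=-\mathcal TQ-\varepsilon AY_\alpha^2 .\tag{24}
$$

**The energy estimate.** Let $\Lambda=(1-\partial_\alpha^2)^{1/2}$ and $|f|_{k,\theta}=\|\Lambda^kK^{-\theta}f\|_{L^2}$, where $k\ge2$ and $0\le\theta\le1$. Uniformly in $\delta\le1$,

$$
\begin{aligned}
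|fh|_{k,\theta}&\lesssim\|f\|_{H^1}|h|_{k,\theta}+\|h\|_{H^1}|f|_{k,\theta},\\
\|[\Lambda^kK^{-\theta},f]h_\alpha\|_{L^2}&\lesssim\|f_\alpha\|_{H^1}|h|_{k,\theta}+\|h_\alpha\|_{H^1}|f_\alpha|_{k-1,\theta},\\
\|[\mathcal T,f]h\|_{H^k}&\lesssim\|f_\alpha\|_{H^1}|h|_{k,1}+\|h\|_{H^1}|f_\alpha|_{k,1},\\
\|[\mathcal T,f]h\|_{L^2}&\lesssim\|f_\alpha\|_{H^1}\|h\|_{L^2}.
\end{aligned}\tag{25}
$$

These follow from Young's inequality on the Fourier side. For the first two, $K\sim1+\delta|\xi|$. So the weight $\omega=\langle\xi\rangle^kK^{-\theta}$ and $\omega/\langle\xi\rangle$ are equivalent to increasing doubling functions of $|\xi|$, and $|\omega'|\lesssim\omega/\langle\xi\rangle$.

For the last two, $\delta^{-1}|\tanh\delta\xi-\tanh\delta\xi'|$ is always at most $2|\xi-\xi'|/K(\xi-\xi')$. It is also $\lesssim|\xi-\xi'|/K(\xi')$ when $|\xi-\xi'|\le|\xi'|/2$. By power series, the first estimate extends to analytic functions of small arguments.

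For $k\ge6$ put
$$\mathcal N_k=\|Y\|_{H^{k+1}}+|V|_{k+1,1/2}.$$
Assume $\mathcal N_6\le M_1$, and let constants depend on $k,M_1,A$. Recall that $\delta\mathcal T$ is bounded. From (22), (24) and (25) we obtain in turn

$$
\begin{gathered}
|J-1|_{k+1,1}+\|\beta\|_{L^\infty}+\|\beta_\alpha\|_{H^{k-1}}\lesssim\varepsilon\mathcal N_k,\\
\|\vartheta-Y_\alpha\|_{H^k}+|Q-V_\alpha|_{k,1/2}+|S-V_\alpha-AY_\alpha|_{k,1/2}\lesssim\varepsilon\mathcal N_k,\\
\|g-1\|_{H^k}\lesssim\varepsilon\mathcal N_k,\qquad\|g_t\|_{L^\infty}\lesssim\varepsilon .
\end{gathered}\tag{26}
$$

For the commutator in (22) we used $|\beta_\alpha|_{k,1}\lesssim\delta^{-1}\|\beta_\alpha\|_{H^{k-1}}$. The bound on $g_t$ follows by differentiating $J$ and (22), since $Y_t$ and $V_t$ are bounded in $H^4$.

Put $\tilde\vartheta=x_\alpha Y_\alpha/J=\sin(2\varepsilon\delta\vartheta)/(2\varepsilon\delta)$. By (24),

$$
\Omega=-\mathcal T(S-A\tilde\vartheta)-J^{-1}[\mathcal T,J](S-A\tilde\vartheta)-\varepsilon AJ^{-1}Y_\alpha^2 .
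$$

Since $\|\tilde\vartheta-\vartheta\|_{H^k}\lesssim\varepsilon^2\delta^2\mathcal N_k$, it follows that
$$\|\Omega+\mathcal TS-A\mathcal T\vartheta\|_{H^k}\lesssim\varepsilon\mathcal N_k,\qquad |\delta\Omega|_{k,1/2}\lesssim\mathcal N_k.$$
Let $\vartheta_k=\Lambda^k\vartheta$ and $S_k=\Lambda^kK^{-1/2}S$. By (25) and (26), equations (23) give

$$
D\vartheta_k+K^{-1/2}\partial_\alpha S_k-A\mathcal T\vartheta_k=\mathcal R_1,\qquad DS_k+K^{-1/2}\partial_\alpha(g\vartheta_k)=\mathcal R_2,
$$

and equations (21) give

$$
Y_t+\mathcal TV=\mathcal R_3,\qquad V_t+Y_\alpha-A\mathcal TV=\mathcal R_4,
$$

with $\|\mathcal R_l\|_{L^2}\lesssim\varepsilon\mathcal N_k$.

Multiply these four equations by $g\vartheta_k$, $S_k$, $Y$ and $K^{-1}V$, and integrate. The terms coupling the unknowns cancel in pairs. Because $\mathcal T$ is skew, the terms containing $A$ contribute only $\frac A2\int\vartheta_k[g,\mathcal T]\vartheta_k$, which is $\lesssim\varepsilon\mathcal N_k^2$ by (25). Hence

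$$
E_k=\int\big(g\vartheta_k^2+S_k^2+Y^2+VK^{-1}V\big)d\alpha\quad\text{satisfies}\quad \frac{dE_k}{dt}\lesssim\varepsilon\mathcal N_k^2 .\tag{27}
$$

By (26), $E_k\sim\mathcal N_k^2$ for small $\varepsilon$.

**Existence.** We first transfer the data to conformal variables. The map
$$Y\mapsto\eta\Big(\alpha+\varepsilon\int_0^\alpha KY,\ 0\Big)$$
sends the ball of radius $2M$ in $H^N$ into itself for small $\varepsilon$. It is weakly continuous on this ball, because weak convergence of $Y$ implies pointwise convergence of the integral. The Schauder–Tychonoff theorem gives a fixed point $Y(0)$. We set $V(0)=(u_s-A\eta)\circ x$.

Add $\nu Y_{\alpha\alpha}$ and $\nu V_{\alpha\alpha}$ to the right sides of (21), with $0<\nu\le\varepsilon^2$. For fixed $\varepsilon$, the original right sides are locally Lipschitz from $H^{k+1}\times H^{k+1/2}$ to $H^k\times H^{k-1/2}$. The resulting semilinear parabolic system has a solution, smooth for $t>0$. It continues while $\mathcal N_k$ is bounded and $\zeta_\alpha$ stays close to $1$.

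The functions $\vartheta$ and $S$ depend pointwise on $(KY,Y_\alpha,V_\alpha,\delta\mathcal TV_\alpha)$, with second derivatives of size $\varepsilon$. The function $\vartheta$ involves only the first two arguments. By the chain rule, (23) acquires the terms $\nu\vartheta_{\alpha\alpha}$ and $\nu S_{\alpha\alpha}$, together with remainders of size $\nu\varepsilon\mathcal N_{k+1}$ in $H^k$ and $|\cdot|_{k,1/2}$ respectively.

The new terms contribute at most
$$-c\nu\mathcal N_{k+1}^2+C\nu\mathcal N_k^2+C\nu\varepsilon\mathcal N_k\mathcal N_{k+1}$$
to $dE_k/dt$. So (27), and with it (A), holds uniformly in $\nu$.

When $\mathcal N_k$ is bounded we may expand $\mathcal T=\partial_\alpha+\frac\varepsilon3\partial_\alpha^3+O(\varepsilon^2)$. This gives

$$
\begin{aligned}
&Y_t+V_\alpha+\varepsilon\big((AY+2V)Y_\alpha+\tfrac13V_{\alpha\alpha\alpha}\big)=O(\varepsilon^2),\\
&V_t+Y_\alpha-AV_\alpha+\varepsilon\big((AY+2V)V_\alpha-YY_\alpha-\tfrac A3V_{\alpha\alpha\alpha}\big)=O(\varepsilon^2).
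\end{aligned}
$$

This system has the form (8), with speeds $\lambda_i$ and dispersion coefficients $\lambda_i^2/(3\Delta_i)\ne0$. So (B) holds, and the solutions are bounded on $[0,T/\varepsilon]$ uniformly in $\varepsilon$ and $\nu$.

As $\nu\to0$, a subsequence converges weakly, and locally uniformly with its lower derivatives. Fourier multipliers are weakly continuous, so we can pass to the limit in each term. The limit is an $O(1)$ solution of (21).

**Comparison.** On the surface, $\eta\circ x=Y$, $u_s\circ x=AY+V$ and $D=\partial_t+\varepsilon u_s\partial_x$. The first equation of (21) and the real part of (20) read
$$D\eta=-\mathcal TV,\qquad Du_s=-(\Gamma x_\alpha/J)\,\eta_x .$$
By (22), $\Gamma x_\alpha/J=1+O(\varepsilon^2)$. Also $\partial_\alpha=(1+\varepsilon\eta+O(\varepsilon^2))\partial_x$. Therefore

$$
\begin{aligned}
&\eta_t+(u_s-A\eta)_x+\varepsilon\big(\eta u_s-\tfrac A2\eta^2+\tfrac13(u_s-A\eta)_{xx}\big)_x=O(\varepsilon^2),\\
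&u_{st}+\eta_x+\varepsilon u_su_{sx}=O(\varepsilon^2).
\end{aligned}
$$

In the variables $\tilde q_i$ this is

$$
\tilde q_{it}+\lambda_i\tilde q_{ix}+\frac{\varepsilon}{\Delta_i}\Big(\tfrac12(3+A^2)\tilde q_i^2-\tilde q_i\tilde q_j-\tfrac12\tilde q_j^2+\tfrac13(\lambda_i^2\tilde q_i-\tilde q_j)_{xx}\Big)_x=O(\varepsilon^2).
$$

Formula (16) is operation (i) for this system. So in the original frame, the functions $r_i$ of the exact solution satisfy (2) with the coefficients (3). By Section 5, so do the functions $r_i^{\rm CH}$ given by (12).

By (17) we have $X(\cdot,0)=X_0$ exactly, and hence $r(0)-r^{\rm CH}(0)=O(\varepsilon^2)$. Estimate (18) in $H^{s+2}$, followed by (15), completes the proof of Theorem 4. $\square$

## 9. Discussion

At this order the interaction between the two waves depends on the shear only through $\Delta=c_+-c_-$. By (5), overlapping waves add $2\varepsilon r_+r_-/\Delta^2$ to $\eta$. By (2), a wave that crosses a localized opposite wave is set back, to leading order, by the distance $\varepsilon\Delta^{-2}\int r_j\,dx$. For $\Delta=2$ these are the classical irrotational values [14, 15]. Every non-constant shear has $\Delta>2$, which reduces both coefficients.

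The integrable model is not unique at this order: operation (iii) also matches two uncoupled KdV equations to (2). A better rate than that of Theorem 4 should not be expected from CH2. Its linear dispersion relation is $(1+\frac13\varepsilon\xi^2)\lambda^2+A\lambda=1$, the exact one is $(\delta\xi\coth\delta\xi)\lambda^2+A\lambda=1$, and they differ at order $\varepsilon^2$.

For non-constant vorticity, and for the KB system, we have proved consistency only. A general shear also carries disturbances moving at speeds within the range of $U$, and it may be unstable. A convergence theorem there would need further assumptions on $U$ and on the initial vorticity.

## References

1. D. J. Kaup, Prog. Theor. Phys. 54 (1975) 396–408.
2. P. J. Olver, P. Rosenau, Phys. Rev. E 53 (1996) 1900–1906.
3. A. Constantin, R. I. Ivanov, Phys. Lett. A 372 (2008) 7129–7132.
4. R. I. Ivanov, Wave Motion 46 (2009) 389–396; arXiv:0906.0780.
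5. J. Escher, D. Henry, B. Kolev, T. Lyons, arXiv:1406.1645.
6. X. Liu, arXiv:2609.09900.
7. N. C. Freeman, R. S. Johnson, J. Fluid Mech. 42 (1970) 401–409.
8. R. S. Johnson, Fluid Dyn. Res. 33 (2003) 97–111.
9. D. Ionescu-Kruse, R. Ivanov, J. Differential Equations 368 (2023) 317–349.
10. C. Curtin, R. Ivanov, arXiv:2410.15209.
11. J. L. Bona, T. Colin, D. Lannes, Arch. Ration. Mech. Anal. 178 (2005) 373–410.
12. A. Castro, D. Lannes, Indiana Univ. Math. J. 64 (2015) 1169–1270.
13. M. Ifrim, J. Rowan, D. Tataru, L. Wan, arXiv:2108.08964.
14. M. Oikawa, N. Yajima, J. Phys. Soc. Japan 34 (1973) 1093–1099.
15. C. H. Su, R. M. Mirie, J. Fluid Mech. 98 (1980) 509–525.
16. Y. Kodama, Phys. Lett. A 107 (1985) 245–249.
17. J. C. Burns, Proc. Cambridge Philos. Soc. 49 (1953) 695–706.
18. J. Gibbons, S. P. Tsarev, Phys. Lett. A 211 (1996) 19–24.
19. V. E. Zakharov, Funct. Anal. Appl. 14 (1980) 89–98.
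20. J. L. Bona, R. Smith, Philos. Trans. R. Soc. A 278 (1975) 555–601.
21. G. Gui, Y. Liu, J. Funct. Anal. 258 (2010) 4251–4278.
22. S. Wu, Invent. Math. 130 (1997) 39–72.
23. B. Harrop-Griffiths, M. Ifrim, D. Tataru, arXiv:1607.02409.
24. D. M. Ambrose, N. Masmoudi, Comm. Pure Appl. Math. 58 (2005) 1287–1315.
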